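\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\title[Rado's problem for congruent disks]{A new lower bound in Rado's covering problem for congruent disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\setcounter{section}{-1}
\section{Introduction and notation}

\subsection{The problem}
Take finitely many closed unit disks in the plane. How much of their union can always be covered by pairwise disjoint members of the family?

Let $P$ be the set of centers, and let $U(P)$ be the union of the disks. Denote by $\alpha(P)$ the largest size of a subset of $P$ whose mutual distances all exceed $2$. The question asks for the constant
\[ c=\inf_P\frac{\pi\,\alpha(P)}{|U(P)|}. \]
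Unit disks through a common point can fill almost all of a disk of radius $2$, and only one of them can be selected. Hence $c\leq1/4$. R.~Rado conjectured that $c=1/4$.

\subsection{Earlier work}
T.~Rad\'o \cite{trado} observed in 1928 that the corresponding constant for intervals is $1/2$. He expected the value $1/4$ for parallel squares of arbitrary sizes, which was disproved by Ajtai \cite{ajtai}. For congruent disks, R.~Rado \cite{rado} proved in 1949 that
\[ c\geq\frac{\pi}{8\sqrt3}=0.2267\ldots\approx\frac1{4.41}. \]
His argument and his conjecture are reviewed in \cite{brass}. Other shapes and unequal sizes are treated in \cite{bdj}, and there is recent progress for balls in high dimensions \cite{kissing,xie}. We know of no improvement of Rado's bound for congruent disks in the plane.

\subsection{The result and the plan of the paper}
We do not settle Rado's conjecture. We prove that
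\[ c\geq0.2315>\frac1{4.32}. \]

In \S1 we introduce a parameter into Rado's lattice argument. This alone gives $c\geq0.2293$, and the resulting constant is the density of Croft's distance-avoiding set \cite{croft}. To go further, we show that if the boundary of a union of congruent disks is long compared with its area, then a definite part of that boundary survives when the radius is increased. In \S2 we express length and area in terms of an oriented forest drawn on the Voronoi diagram. The survival estimate is proved in \S3, and the bound on $c$ is deduced in \S4.

\smallskip
{\sc Notation and conventions}: The set $P\subset\mathbb R^2$ is finite and nonempty, and $|\cdot|$ denotes area. We put
\[ d(z)=\operatorname{dist}(z,P),\qquad A(r)=|\{z:\ d(z)\leq r\}|, \]
so that $A(1)=|U(P)|$. For $p\in P$ and a direction $u$, let $\rho_p(u)\in(0,\infty]$ be the distance from $p$ to the boundary of its Voronoi cell in the direction $u$. The {\em free angle} $\theta(r)$ is the sum over $p\in P$ of the angular measures of the sets $\{u:\ \rho_p(u)>r\}$. It is continuous and nonincreasing. Polar coordinates in each cell give
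\begin{equation}\label{polar}
A(r)=\int_0^r s\,\theta(s)\,ds.
\end{equation}
Thus $r\theta(r)$ is the perimeter of $\{d\leq r\}$. The monotonicity of $A'(r)/r$ goes back to Kneser \cite{kneser}. Throughout,
\[ q(\varphi)=1-\frac{6\varphi}{\pi},\qquad 0\leq\varphi\leq\frac\pi6. \]

\section{The lattice argument}

For $t>0$, let $Q_t(r)$ be the proportion of the circle of radius $r$ that lies in a concentric regular hexagon of inradius $t$. Then $Q_t(r)=1$ for $r\leq t$, $Q_t(r)=0$ for $r\geq2t/\sqrt3$, and in between
\[ Q_t(t/\cos\varphi)=q(\varphi). \]

\begin{prop}\label{lattice}
For every $t>0$,
\[ \alpha(P)\geq\frac1{2\sqrt3\,(1+t)^2}\int_0^\infty Q_t(r)\,r\,\theta(r)\,dr. \]
\end{prop}

\begin{proof}
Tile the plane by regular hexagons of inradius $1+t$, each of area $2\sqrt3(1+t)^2$. The {\em core} of a tile is the concentric, parallel, open hexagon of inradius $t$. A closed unit disk centered in a core lies in the interior of the tile. Hence $\alpha(P)$ is at least the number of cores that meet $P$.

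Now rotate and translate the tiling uniformly at random. Given that a tile is centered at $z$, its core contains a prescribed nearest point of $P$ to $z$ with probability $Q_t(d(z))$. So the expected number of cores meeting $P$ is at least $\int Q_t(d(z))\,dz$ divided by the area of a tile. The claim follows from \eqref{polar}.
\end{proof}

For $t=1$ the integral is at least $A(1)$, and we recover Rado's bound. For $t<1$ we may discard the radii $r>1$ and apply Chebyshev's integral inequality to the nonincreasing functions $Q_t$ and $\theta$. This gives
\[ c\geq\frac{2\pi\int_0^1Q_t(r)\,r\,dr}{2\sqrt3\,(1+t)^2}. \]
The numerator is the area of the intersection of a hexagon and a disk, which is the shape used by Croft. The maximum of the right side is his density $0.22936\ldots$.

Chebyshev's inequality is an equality here when the disks do not overlap. In that case, however, they leave holes, and the discarded radii $r>1$ contribute to the integral. We shall make this quantitative for arbitrary overlaps.

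\section{Length and area on the Voronoi diagram}

Call $P$ {\em generic} if it has at least three points, no three of them are collinear or form a right triangle, and no four lie on a circle. In this section and the next, $P$ is generic.

We orient the Voronoi diagram in the direction of increasing $d$. This flow is a standard tool of computational geometry (see \cite{flow}), and we derive the few facts about it that we need.

Let $z$ lie on the Voronoi edge separating $p$ and $p'$, and let $\gamma(z)\in(0,\pi]$ be the angle $pzp'$. Then
\begin{equation}\label{sine}
d(z)\sin\frac{\gamma(z)}2=\frac{\|p-p'\|}2.
\end{equation}
If the midpoint of $pp'$ belongs to the edge, then it is an interior point of the edge, by genericity. In that case we cut the edge there, and give each of the two halves its own copy of the midpoint. These copies are called {\em sources}, and $\gamma=\pi$ at a source. The halves and the uncut edges are called {\em arcs}. The function $d$ is strictly monotone on each arc, and we orient the arc so that $d$ increases. By \eqref{sine}, $\gamma$ decreases along the arc, and it tends to $0$ if the arc is unbounded.

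A Voronoi vertex $v$ is the circumcenter of a triangle $pp'p''$. The arc at $v$ separating $p$ and $p'$ is directed towards $v$ exactly when $v$ and $p''$ lie on the same side of the line $pp'$, that is, when the angle at $p''$ is acute. So there are two kinds of vertices.
\begin{itemize}
\item If the triangle is acute, $v$ is a {\em sink}. Three arcs enter it, and their angles at $v$ satisfy $\gamma_1+\gamma_2+\gamma_3=2\pi$.
\item If the triangle is obtuse, $v$ is a {\em junction}. Two arcs enter it and one leaves. The outgoing angle is the sum $\gamma_1+\gamma_2<\pi$ of the incoming ones.
\end{itemize}
Every arc begins at a source or a junction and has at most one successor. Since $d$ increases, the arcs fall into finitely many trees. Each tree $T$ ends either at a sink or in an unbounded arc. We put $\varepsilon_T=1$ in the first case and $\varepsilon_T=0$ in the second.

A number $r>0$ is {\em regular} if it is not the value of $d$ at a source or a vertex. For regular $r$, the {\em front} $F_T(r)$ consists of the points of $T$ with $d=r$, together with the sources of $T$ with $d>r$. It is empty exactly when $T$ ends at a sink with $d<r$. Define
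\[ \theta_T(r)=\sum_{z\in F_T(r)}\gamma(z)-2\pi\varepsilon_T \]
if the front is nonempty, and $\theta_T(r)=0$ otherwise.

\begin{lemma}\label{forest}
There is a number $\omega\geq0$ such that, for all regular $r$,
\begin{gather}
\theta_T(r)\geq0,\qquad \theta(r)=\omega+\sum_T\theta_T(r),\label{length}\\
\frac{2A(r)}{r^2}-\theta(r)\geq\sum_T\sum_{z\in F_T(r)}\sin\gamma(z).\label{area}
\end{gather}
\end{lemma}

\begin{proof}
Let $\omega$ be the total measure of the directions with $\rho_p(u)=\infty$. The base angles of the isosceles triangle $pzp'$ equal $(\pi-\gamma(z))/2$. Hence the two angles that a piece of an arc subtends at $p$ and at $p'$ add up to the decrease of $\gamma$ along that piece. It follows that $\theta(r)-\omega$ is the total decrease of $\gamma$ along the parts of the arcs where $d>r$. The angle $\gamma$ is additive at junctions, so the decrease within a tree $T$ telescopes to $\theta_T(r)$. This proves \eqref{length}.

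In polar coordinates, $A(r)-r^2\theta(r)/2$ is the area swept by the segments $pz$, where $p\in P$ and $z$ is a boundary point of the cell of $p$ with $d(z)\leq r$. A piece of an arc contributes two triangles, with apexes $p$ and $p'$. Their total area is the increase along the piece of
\[ S(z)=\tfrac12\,d(z)^2\sin\gamma(z), \]
the area of the triangle $pzp'$. Now $S=0$ at the sources. At a junction the outgoing value of $S$ is at most the sum of the incoming ones, because $\sin(\gamma_1+\gamma_2)\leq\sin\gamma_1+\sin\gamma_2$. So the total increase of $S$ on $\{d\leq r\}$ is at least the sum of $S(z)$ over the points of the diagram with $d(z)=r$. The remaining points of the fronts have $\sin\gamma=0$, and \eqref{area} follows.
\end{proof}

\section{A lower bound for the free angle}

\begin{prop}\label{survive}
For every $r>0$ and $0\leq\varphi\leq\pi/8$,
\[ \theta\Bigl(\frac r{\cos\varphi}\Bigr)\geq\frac{q(\varphi)}9\Bigl(25\,\theta(r)-\frac{32A(r)}{r^2}\Bigr). \]
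\end{prop}

\begin{remark}
For a large piece of the hexagonal packing with $n$ disks of radius $r$, both sides are asymptotic to $2\pi n\,q(\varphi)$. So the factor $q(\varphi)$ cannot be increased.
\end{remark}

The proof uses an elementary inequality. Put
\[ f_\varphi(\gamma)=2\arcsin\Bigl(\cos\varphi\,\sin\frac\gamma2\Bigr),\qquad g(\gamma)=\gamma-\frac{16}9\sin\gamma. \]

\begin{lemma}\label{calc}
We have $g\leq0$ on $[0,5\pi/9]$. If $5\pi/9\leq\gamma\leq\pi$ and $0\leq\varphi\leq\pi/8$, then
\[ f_\varphi(\gamma)>\frac\pi2\qquad\text{and}\qquad f_\varphi(\gamma)\geq q(\varphi)\,g(\gamma)+\bigl(1-q(\varphi)\bigr)\frac{2\pi}3. \]
\end{lemma}

\begin{proof}
The function $g$ is convex on $[0,\pi]$, with $g(0)=0$ and $g(5\pi/9)=-0.0054\ldots$. This gives the first assertion. The inequality $f_\varphi(\gamma)>\pi/2$ follows by monotonicity from
\[ \cos\frac\pi8\,\sin\frac{5\pi}{18}=0.7077\ldots>\frac1{\sqrt2}. \]

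Let $D(\gamma,\varphi)$ be the left side of the last inequality of the Lemma minus its right side. For $0\leq k\leq1$, the function $\arcsin(k\sin x)$ is concave on $[0,\pi/2]$. Indeed, its derivative is nonnegative, and the square of the derivative,
\[ \frac{k^2\cos^2x}{1-k^2+k^2\cos^2x}, \]
is nonincreasing. Since $g$ is convex and $q$ is affine and positive, $D$ is concave in each variable separately. It therefore suffices to check the four corners of the rectangle.

We have $f_\varphi(\pi)=\pi-2\varphi$ and $g(\pi)=\pi$, so $D(\pi,\varphi)=0$ for all $\varphi$. Next, $D(\gamma,0)=\frac{16}9\sin\gamma\geq0$. Finally, $q(\pi/8)=1/4$, and the first two assertions give
\[ D\Bigl(\frac{5\pi}9,\frac\pi8\Bigr)>\frac\pi2-\frac34\cdot\frac{2\pi}3=0.\qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{survive}]
Write $R=r/\cos\varphi$, $q=q(\varphi)$ and $f=f_\varphi$. By continuity we may assume that $r$ and $R$ are regular. We shall prove that every tree satisfies
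\begin{equation}\label{tree}
\theta_T(R)\geq q\Bigl(\theta_T(r)-\frac{16}9\sum_{z\in F_T(r)}\sin\gamma(z)\Bigr).
\end{equation}
Summing over $T$, and using Lemma \ref{forest} and $\omega\geq q\omega$, we then get
\[ \theta(R)\geq q\Bigl(\theta(r)-\frac{16}9\Bigl(\frac{2A(r)}{r^2}-\theta(r)\Bigr)\Bigr), \]
which is the assertion.

If $F_T(r)$ is empty, both sides of \eqref{tree} vanish. Otherwise let $z_1,\dots,z_n$, with $n\geq0$, be those points of $F_T(r)$ at which $\gamma\geq5\pi/9$, and write $\gamma_j=\gamma(z_j)$. Since $g(\gamma)\leq0$ at the other points of the front, it is enough to show that
\begin{equation}\label{wide}
\theta_T(R)\geq q\Bigl(\sum_{j=1}^ng(\gamma_j)-2\pi\varepsilon_T\Bigr).
\end{equation}
If $\varepsilon_T=1$ and $n\leq2$, the right side is nonpositive because $g\leq\pi$, and \eqref{wide} holds. So assume that $n\geq3\varepsilon_T$.

From each $z_j$, follow the orientation until $d$ reaches $R$ or the path arrives at a sink. If $z_j$ is a source with $d(z_j)>R$, stay at $z_j$. The quantity $d\sin(\gamma/2)$ is constant on arcs by \eqref{sine}, and it increases at junctions. Its initial value is at least $r\sin(\gamma_j/2)$. Hence all along the $j$th path
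\begin{equation}\label{path}
\gamma\geq f(\gamma_j)>\frac\pi2.
\end{equation}
This also holds for a path that stays at its source, where $\gamma=\pi$.

No point of a front lies downstream of another. Moreover, two of our paths cannot enter a junction along different arcs, since the incoming angles at a junction have sum less than $\pi$. So the paths are disjoint, except that they may end at a common sink. We claim that
\begin{equation}\label{lower}
\theta_T(R)\geq\sum_{j=1}^nf(\gamma_j)-2\pi\varepsilon_T.
\end{equation}
If $F_T(R)$ is nonempty, the paths end at distinct points of it, and \eqref{lower} follows from \eqref{path}. If it is empty, the paths enter the sink along distinct arcs. The incoming angles there add up to $2\pi$, so the right side of \eqref{lower} is at most $0=\theta_T(R)$.

By Lemma \ref{calc} and the assumption $n\geq3\varepsilon_T$,
\[ \sum_{j=1}^nf(\gamma_j)\geq q\sum_{j=1}^ng(\gamma_j)+(1-q)\,2\pi\varepsilon_T. \]
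Together with \eqref{lower}, this gives \eqref{wide}.
\end{proof}

\section{The main theorem}

\begin{theorem}
Every finite family of closed unit disks in the plane has a pairwise disjoint subfamily whose total area is at least $0.2315$ times the area of the union.
\end{theorem}

\begin{proof}
The statement is trivial for at most two disks. In the remaining cases it suffices to treat generic $P$. Indeed, contract $P$ by a factor slightly less than $1$, so that all distances which were at most $2$ become less than $2$. Then perturb the points into generic position, keeping these distances less than $2$. The result is a set $P'$ with $\alpha(P')\leq\alpha(P)$, and $|U(P')|$ is as close to $|U(P)|$ as we wish.

Fix
\[ \beta=\frac{4\pi}{45},\qquad t=\cos\beta,\qquad \eta=0.018. \]
Let $\nu$ be the measure on $[0,\pi/6]$ with $\nu([0,\varphi])=\tan^2\varphi$, and set
\[ a=A(t),\qquad y(\varphi)=\frac{t^2}2\,\theta\Bigl(\frac t{\cos\varphi}\Bigr),\qquad x=y(0). \]
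The function $y$ is nonnegative and nonincreasing, and $0\leq x\leq a$ by \eqref{polar}. Proposition \ref{survive}, applied with $r=t$, gives
\begin{equation}\label{ylow}
y(\varphi)\geq q(\varphi)\,\frac{(25x-16a)_+}9,\qquad0\leq\varphi\leq\frac\pi8,
\end{equation}
where $s_+=\max(s,0)$.

Denote by $I$ the integral in Proposition \ref{lattice}. The substitution $r=t/\cos\varphi$ turns $r\theta(r)\,dr$ into $y\,d\nu$, so
\[ I=a+\int_0^{\pi/6}qy\,d\nu,\qquad A(1)=a+\int_0^\beta y\,d\nu. \]
Consequently
\begin{equation}\label{diff}
I-(1-\eta)A(1)=\eta a+\int_0^\beta\Bigl(\eta-\frac{6\varphi}\pi\Bigr)y\,d\nu+\int_\beta^{\pi/6}qy\,d\nu.
\end{equation}
We shall show that this is nonnegative. We need the function
\[ G(\varphi)=\int_0^\varphi\frac{6\psi}\pi\,d\nu(\psi)=\frac6\pi\Bigl(\frac\varphi{\cos^2\varphi}-\tan\varphi\Bigr) \]
and the following values, rounded to six decimals.
\begin{center}
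\begin{tabular}{c|c|c}
$\varphi$ & $\tan^2\varphi$ & $G(\varphi)$\\ \hline
$\beta$ & $0.082223$ & $0.029542$\\
$\pi/8$ & $0.171573$ & $0.087590$
\end{tabular}
\end{center}

Consider the first integral in \eqref{diff}. Put $\varphi_0=\pi\eta/6$. Since $y$ is nonincreasing, the product $(\eta-6\varphi/\pi)(y(\varphi)-y(\varphi_0))$ is nonnegative. Also $0<G(\beta)-\eta\tan^2\beta<0.0281$. Therefore
\[ \int_0^\beta\Bigl(\eta-\frac{6\varphi}\pi\Bigr)y\,d\nu\geq-y(\varphi_0)\bigl(G(\beta)-\eta\tan^2\beta\bigr)\geq-0.0281\,x. \]

For the second integral, the table gives $\int_\beta^{\pi/8}q\,d\nu>0.0313$ and $\nu([\beta,\pi/8])<0.0894$. By the Cauchy--Schwarz inequality,
\[ \int_\beta^{\pi/8}q^2\,d\nu>\frac{0.0313^2}{0.0894}>0.0109. \]
Combining these estimates with \eqref{ylow}, we find that
\[ I-(1-\eta)A(1)\geq0.018\,a-0.0281\,x+0.0109\,\frac{(25x-16a)_+}9. \]
As a function of $x\in[0,a]$, the right side is piecewise linear, with a single break at $x=16a/25$. Its values at $x=0$, $16a/25$ and $a$ are $0.018\,a$, $0.000016\,a$ and $0.0008\,a$. All three are positive, so $I\geq0.982\,A(1)$.

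Finally, $2\sqrt3\,(1+t)^2<13.325$, and Proposition \ref{lattice} yields
\[ \pi\,\alpha(P)\geq\frac{0.982\,\pi}{13.325}\,|U(P)|>0.2315\,|U(P)|.\qedhere \]
\end{proof}

\begin{remark}
No fixed value of $t$ in Proposition \ref{lattice} can give the conjectured constant $1/4$. For a single disk the Proposition gives the proportion $t^2/(1+t)^2$, which forces $t\geq1$. For centers densely filling a large disk it gives about $\pi/(2\sqrt3(1+t)^2)$, which forces $t<0.91$. The exact value of $c$ in the range $0.2315\leq c\leq1/4$ remains open.
\end{remark}

\end{document}
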